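\documentclass[a4paper,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage[bottom=2.5cm,top=2.5cm,left=3cm,right=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\proof}[1]{\noindent{\bf Proof.} #1 \hfill\rule{0.5em}{1.2ex}\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\begin{frontmatter}
\title{\textbf{A locally implicit, unconditionally entropy-stable and convergent IMEX scheme for the Landau--Coulomb equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{keyword}
Landau equation \sep Coulomb collisions \sep IMEX methods \sep Entropy stability \sep H-solutions
\end{keyword}
\begin{abstract}
The Landau equation is the standard kinetic model for collisions in a plasma. Its operator combines a stiff diffusion with a non-local friction, so explicit methods need very small time steps, while implicit ones lead to dense nonlinear systems. Lagging the friction avoids both problems, but it breaks the symmetry behind the conservation laws and the H-theorem. We show that the entropy structure survives if the lagged term is weighted by the geometric mean of the densities at two time levels. Combined with finite elements for the logarithm of the density, this gives an implicit-explicit (IMEX) method whose time step is one local elliptic problem with eight extra scalar unknowns. For every step size, the method is positive, conserves mass, momentum and energy, dissipates a modified entropy, and relaxes to the correct Maxwellian. We also prove that it converges, up to subsequences, to a global H-solution in the whole three-dimensional velocity space. The Coulomb kernel is not regularised, the initial datum only needs finite mass, energy and entropy, and no relation is imposed between the time step, the mesh size and the size of the computational domain.
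\end{abstract}
\end{frontmatter}

\section{Introduction}

In a weakly coupled plasma, the effect of collisions on the velocity distribution is described by the Landau equation with Coulomb kernel. Its solutions are non-negative, conserve mass, momentum and energy, and dissipate the Boltzmann entropy. In the spatially homogeneous setting, which is the one studied here, these properties are enough to construct global weak solutions, known as H-solutions \cite{Villani}. Their regularity was improved by Desvillettes \cite{Desvillettes}, and Guillen and Silvestre \cite{GS} proved that smooth solutions do not blow up.

Retaining this structure in a computation is difficult. Conservative and entropic velocity discretisations have long been available \cite{DL,BC}, but explicit stepping imposes a parabolic CFL condition on them. Implicit schemes remove that condition \cite{LM,KH}. As far as we know, however, those with a proven entropy inequality keep the non-local term implicit, so all velocity unknowns are coupled. The penalisation method of Jin and Yan \cite{JY} inverts only a local operator, but we know of no nonlinear positivity or entropy estimate for it. Auxiliary-variable methods \cite{ZSH} dissipate a scalar surrogate of the entropy.

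Convergence is even less understood. The particle method of \cite{CHWW} has been proved convergent for a regularised equation, with the regularisation held fixed \cite{CDW}. Spectral approximations admit error estimates for smooth solutions \cite{FGH}, but they do not preserve positivity or the H-theorem. Kac's stochastic particle system converges in the Coulomb case \cite{FW,Tabary1}, but it is continuous in time. To our knowledge, two questions have thus remained open. Can a scheme be positive, conservative and entropy stable for all step sizes without inverting a non-local operator? And can a fully discrete, structure-preserving scheme be proved convergent for the true Coulomb kernel, assuming only the physical bounds on the data?

This article answers both questions affirmatively with a single method. We prove that (1) it has all the structural properties above for any step size, although the convolutions are evaluated only once per step and from known data (Theorem \ref{thm:stab}); (2) it relaxes to the correct Maxwellian for any step size (Theorem \ref{thm:relax}); and (3) it converges to an H-solution with no condition linking the discretisation parameters (Theorem \ref{thm:conv}).

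The main idea comes from multiphase flows. Pacheco and Schussnig \cite{PS} make the pressure and the transposed velocity gradient explicit, and weight them by the geometric mean of two consecutive volume fractions. The explicit terms then telescope in the energy balance, however the weights evolve. That viscous splitting goes back to \cite{BCP}, and a geometric averaging of drag coefficients was used earlier for fluid--fluid interaction \cite{CHL}. In our setting, the density of colliding pairs plays the role of the volume fraction, and exchanging the two particles plays the role of transposition. We also borrow the use of the entropy variable as Galerkin unknown \cite{Jungel,MXL}, and our gradient estimate adapts the argument of Desvillettes \cite{Desvillettes}; see also \cite{Ji} for refinements of the latter.

Section \ref{sec:pre} states the problem and rewrites it in terms of square roots of the density. Section \ref{sec:cons} recalls its conservation properties and the notion of solution. The method is built in Section \ref{sec:scheme} and put in compact form in Section \ref{sec:weak}. Stability and convergence are proved in Sections \ref{sec:stab} and \ref{sec:conv}, and Section \ref{sec:end} discusses the limitations of the results.

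\section{Preliminaries}\label{sec:pre}

\subsection{Model problem}
For two velocities $v,v_*\in\R^3$ we write $z=v-v_*$ and $\phi_*=\phi(v_*)$. We set $\langle v\rangle=(1+|v|^2)^{1/2}$, and $B_\rho$ is the ball of radius $\rho$ centred at the origin. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ denote the $L^2$ product and norm, in $v$ or in $(v,v_*)$ according to their arguments. Let
\[
\Pi(z)=\mathrm{I}-\frac{z\otimes z}{|z|^2},\qquad A(z)=|z|^{-1}\Pi(z),\qquad R(z)=|z|^{-1/2}\Pi(z),
\]
so that $R^2=A$. The Landau--Coulomb equation for the density $f(t,v)$ is
\begin{equation}\label{landau}
\partial_t f=\nabla\cdot\int A(z)\big[f_*\nabla f-f(\nabla f)_*\big]\dd v_*,\qquad f(0)=f_0 .
\end{equation}
The first term in brackets is a diffusion and the second is a friction. After a choice of units, the only assumptions on the datum are
\begin{equation}\label{data}
f_0\ge0,\qquad \int f_0=1,\qquad \int|v|^2f_0=3,\qquad H(f_0):=\int f_0\log f_0<\infty .
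\end{equation}

\subsection{Equivalent reformulation}
Let $S$ be the exchange operator, $(S\Phi)(v,v_*)=\Phi(v_*,v)$, which is an $L^2$ isometry. For a vector field $q$, define
\[
Y(q)(v,v_*)=\sqrt{ff_*}\,R(z)q(v).
\]
For smooth positive $f$, testing \eqref{landau} with a function $\varphi$ gives
\begin{equation}\label{reform}
\frac{\mathrm d}{\mathrm dt}(f,\varphi)+\big(Y(\nabla\varphi),W\big)=0,\qquad W=X-SX,\qquad X=Y(\nabla\log f).
\end{equation}
Since $SW=-W$, we have
\begin{equation}\label{antisym}
\big(Y(q),W\big)=\tfrac12\big(Y(q)-SY(q),W\big)=\tfrac12\big(\sqrt{ff_*}\,R(z)(q-q_*),W\big).
\end{equation}

The collision invariants and their gradients form the spaces
\[
\mathcal C=\mathrm{span}\{1,v_1,v_2,v_3,|v|^2\},\qquad \cN=\{\zeta(v)=a+bv:\ a\in\R^3,\ b\in\R\},
\]
and we put $|\zeta|_{\cN}=|a|+|b|$. Because $\Pi(z)z=0$,
\begin{equation}\label{null}
\Pi(z)\zeta(v)=\Pi(z)\zeta(v_*)\qquad\text{for all }\zeta\in\cN .
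\end{equation}
Hence any element of $\cN$ may be subtracted from $\nabla\varphi$ or from $\nabla\log f$ without changing \eqref{reform}. To use this freedom, fix $\chi\in C_c^\infty(B_4)$ with $0\le\chi\le1$ and $\chi=1$ on $B_3$. Let $\pi_f$ be the orthogonal projection onto $\cN$ for the weight $\chi f$, that is,
\begin{equation}\label{proj}
\pi_fq\in\cN,\qquad \big(\chi f\,(q-\pi_fq),\zeta\big)=0\quad\text{for all }\zeta\in\cN .
\end{equation}
We will discretise \eqref{reform} with both gradients replaced by
\[
\nabla_{\!f}\,\varphi:=\nabla\varphi-\pi_f\nabla\varphi .
\]

\section{Conservation properties}\label{sec:cons}

\subsection{Mass, momentum and energy}
For $\varphi\in\mathcal C$, the right-hand side of \eqref{antisym} with $q=\nabla\varphi$ vanishes by \eqref{null}, so $(f,\varphi)$ is constant in time. This argument needs $W$ to be antisymmetric. With $\nabla_{\!f}$ in place of $\nabla$, conservation follows simply from $\nabla_{\!f}\,\varphi=0$. The difference matters in the discrete case, where antisymmetry is lost.

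\subsection{Entropy}
Taking $\varphi=\log f$ gives $\frac{\mathrm d}{\mathrm dt}H(f)=-\frac12\|W\|^2$. With $s=\sqrt f$, we can write
\begin{equation}\label{Wf}
W=W[f]:=2R(z)\big[s_*\nabla s-s(\nabla s)_*\big],
\end{equation}
which is meaningful also where $f$ vanishes. Following \cite{Villani}, we call $f\ge0$ an \textsl{H-solution} of \eqref{landau} if:
\begin{itemize}
\item $f:[0,\infty)\to L^1(\R^3)$ is weakly continuous, and $f(t)$ has the mass, momentum and energy of $f_0$;
\item $s\in L^2(0,T;H^1(B_\rho))$ for all $T$ and $\rho$;
\item for all $t\ge0$ and $\varphi\in C_c^\infty(\R^3)$,
\begin{gather}
H(f(t))+\frac12\int_0^t\|W[f]\|^2\dd t'\le H(f_0),\label{Hineq}\\
(f(t)-f_0,\varphi)+\frac12\int_0^t\Big(ss_*R(z)\big[\nabla\varphi-(\nabla\varphi)_*\big],W[f]\Big)\dd t'=0 .\label{Hweak}
\end{gather}
\end{itemize}
The local $H^1$ regularity is not part of the original definition, but it holds for all H-solutions \cite{Desvillettes} and will be proved directly for our limit.

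\section{Temporal discretisation}\label{sec:scheme}
We use a constant step $\tau>0$, and superscripts indicate values at $t_n=n\tau$.

\subsection{Diffusion and friction terms}
In \eqref{reform}, the diffusion comes from $X$ and the friction from $SX$. To obtain a local implicit problem, we evaluate $X$ with its dependence on $v$ at the new level and its dependence on $v_*$ at the old one. The corresponding pair density is $f^{n+1}f^n_*$. For the friction, we apply $S$ to the value of $X$ stored in the previous step, whose pair density thereby becomes $f^{n-1}f^n_*$. As the test function carries the square root of the new pair density, the friction is weighted by
\[
\sqrt{(f^{n+1}f_*^n)(f^{n-1}f^n_*)}=\sqrt{f^{n+1}f^{n-1}}\;f^n_* .
\]
This is the counterpart of the weight $\sqrt{\alpha^{n+1}\alpha^n}$ in \cite{PS}. The factor $f^n_*$ appears without a root, so the usual convolutions are recovered. In strong form, we obtain
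\begin{equation}\label{basic}
\frac{f^{n+1}-f^n}{\tau}=\nabla\cdot\Big[(A*f^n)\nabla f^{n+1}-\sqrt{f^{n+1}f^{n-1}}\;(A*\nabla f^n)\Big].
\end{equation}
The two parts of the flux now live at different time levels, so \eqref{basic} does not conserve momentum or energy. Replacing $\nabla$ by $\nabla_{\!f}$ repairs this.

\subsection{Numerical method}
The computational domain is $\Omega=B_L$ with $L\ge4$. From now on, discrete quantities are integrated over $\Omega$, and are extended by zero when needed. Let $V$ be any finite-dimensional space with
\[
\mathcal C\subset V\subset W^{1,\infty}(\Omega).
\]
The main example is the restriction to $\Omega$ of the continuous, piecewise quadratic functions on a shape-regular tetrahedral mesh of size $h$ covering $\Omega$. The mesh need not fit $\partial\Omega$, since no boundary condition is imposed on $V$. All integrals are assumed to be evaluated exactly.

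The method reads:
\begin{itemize}
\item \textbf{Step 0:} Choose an approximation $f^0$ of $f_0$, positive a.e.\ in $\Omega$ (see Section \ref{sec:init}). Set $f^{-1}=f^0$ and $G^0=0$.

\item \textbf{Step 1:} Evaluate the convolutions
\[
\mathsf A^n(v)=\int_\Omega A(z)f^n_*\dd v_*,\qquad \mathsf b^n(v)=\int_\Omega A(z)f^n_*G^n_*\dd v_* .
\]

\item \textbf{Step 2:} Find $g^{n+1}\in V$ and $\xi^{n+1},\theta^{n+1}\in\cN$ such that, with
\[
f^{n+1}=\mathrm e^{g^{n+1}},\qquad G^{n+1}=\nabla g^{n+1}-\xi^{n+1},
\]
\[
J^{n+1}=f^{n+1}\mathsf A^nG^{n+1}-\sqrt{f^{n+1}f^{n-1}}\;\mathsf b^n,
\]
there holds, for all $\varphi\in V$ and $\zeta\in\cN$,
\begin{align}
&(f^{n+1}-f^n,\varphi)+\tau\big(J^{n+1}-\chi f^{n+1}\theta^{n+1},\nabla\varphi\big)=0,\label{stepA}\\
&\big(\chi f^{n+1}G^{n+1},\zeta\big)=0,\qquad \big(J^{n+1}-\chi f^{n+1}\theta^{n+1},\zeta\big)=0 .\label{stepB}
\end{align}
\end{itemize}
Step 1 uses only known data, and Step 2 contains no convolution. With finite elements, the Jacobian of Step 2 is a sparse matrix bordered by eight rows and columns.

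\begin{remark}
The method is formally first-order accurate in time. For a smooth solution, $J^{n+1}$ differs by $\mathcal O(\tau)$ from the exact flux, which is orthogonal to $\cN$, so $\theta^{n+1}=\mathcal O(\tau)$. The choice $G^0=0$ omits the friction in the first step only. None of these formal observations is used below.
\end{remark}

\section{Weak formulation}\label{sec:weak}

\subsection{Compact form}
Write $s^n=\sqrt{f^n}$ and $\nabla_n=\nabla_{\!f^n}$. For $n\ge1$, define
\[
Y^n(q)=s^ns^{n-1}_*R(z)q(v),\qquad X^n=Y^n(G^n),\qquad W^n=X^n-SX^{n-1},
\]
with $X^0=0$. The first condition in \eqref{stepB} says that $G^{n+1}=\nabla_{n+1}g^{n+1}$. The second determines $\theta^{n+1}$ and, together with \eqref{proj}, gives
\[
(\chi f^{n+1}\theta^{n+1},\nabla\varphi)=(\chi f^{n+1}\theta^{n+1},\pi_{f^{n+1}}\nabla\varphi)=(J^{n+1},\pi_{f^{n+1}}\nabla\varphi).
\]
Moreover, for any bounded $q$, Fubini's theorem yields
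\[
\big(Y^{n+1}(q),X^{n+1}\big)=(f^{n+1}\mathsf A^nG^{n+1},q),\qquad \big(Y^{n+1}(q),SX^n\big)=(s^{n+1}s^{n-1}\mathsf b^n,q).
\]
Step 2 is therefore equivalent to finding $g^{n+1}\in V$ such that
\begin{equation}\label{scheme}
(f^{n+1}-f^n,\varphi)+\tau\big(Y^{n+1}(\nabla_{n+1}\varphi),W^{n+1}\big)=0\qquad\text{for all }\varphi\in V .
\end{equation}
In terms of $P^n:=s^nG^n$, we have $P^0=0$ and, for $n\ge1$,
\begin{equation}\label{PW}
P^n=2\nabla s^n-s^n\xi^n,\qquad W^n=R(z)\big[s^{n-1}_*P^n-s^{n-2}P^{n-1}_*\big].
\end{equation}

\subsection{Initialising the density}\label{sec:init}
For a fixed constant $H_0$, let $\mathcal F$ be the set of functions $f\ge0$ with
\[
\int f=1,\qquad \int|v|^2f\le4,\qquad H(f)\le H_0 .
\]
We assume that $f^0\in\mathcal F$; it need not be the exponential of a function in $V$. One choice is the restriction of $f_0+\tau\mathrm e^{-|v|^2}$ to $\Omega$, normalised to unit mass. By dominated convergence, as $\tau\to0$ and $L\to\infty$ its energy tends to $3$, and
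\begin{equation}\label{init}
f^0\to f_0\ \text{ in }L^1(\R^3),\qquad H(f^0)\to H(f_0).
\end{equation}

\section{Temporal stability analysis}\label{sec:stab}
In what follows, $c$ and $C$ are positive constants depending only on $H_0$ and $\chi$, unless a subscript indicates otherwise. In particular, they do not depend on $\tau$, $V$ or $L$. We will use the identity
\begin{equation}\label{polar}
2(a,a-b)=\|a\|^2-\|b\|^2+\|a-b\|^2
\end{equation}
and the following consequence of $\log x\ge 2(1-x^{-1/2})$, valid for positive densities of equal mass:
\begin{equation}\label{hell}
K(f|\tilde f):=\int f\log(f/\tilde f)\ge\big\|\sqrt f-\sqrt{\tilde f}\big\|^2 .
\end{equation}
Distinguishing whether or not $f\ge\mathrm e^{-|v|^2}$ gives $f\log^-f\le|v|^2f+\mathrm e^{-|v|^2/2}$. Hence
\begin{equation}\label{LlogL}
\int f|\log f|\le C\qquad\text{for all }f\in\mathcal F .
\end{equation}
The set $\mathcal F$ is thus uniformly integrable and tight, and so relatively weakly compact in $L^1(\R^3)$.

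\begin{theorem}[Solvability, conservation and entropy stability]\label{thm:stab}
For any $\tau>0$, Step 2 has at least one solution at every time level. Any sequence of solutions is positive, satisfies $(f^n,\varphi)=(f^0,\varphi)$ for all $\varphi\in\mathcal C$, and obeys
\begin{equation}\label{entropy}
\mathcal H^{n+1}+K(f^n|f^{n+1})+\frac\tau2\|W^{n+1}\|^2=\mathcal H^n,\qquad \mathcal H^n:=H(f^n)+\frac\tau2\|X^n\|^2 .
\end{equation}
In particular, $H(f^n)\le H(f^0)$, all $f^n$ belong to $\mathcal F$, and
\begin{equation}\label{sums}
\sum_{n=1}^\infty\Big(\|s^n-s^{n-1}\|^2+\tau\|W^n\|^2\Big)\le C .
\end{equation}
\end{theorem}

\proof{Given the previous levels, let $\ell_g(\varphi)$ be the left-hand side of \eqref{scheme} with $g^{n+1}=g$. The Gram matrix defining $\pi_{\mathrm e^g}$ is positive definite and continuous in $g\in V$. Also, $q\mapsto s^n_*R(z)q(v)$ is bounded from $L^\infty(\Omega)$ to $L^2(\Omega\times\Omega)$. Therefore $g\mapsto\ell_g$ is continuous.

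For $f>0$ and $g\in\R$, we have
\[
(\mathrm e^g-f)g\ge f|g|-1-2f\log^+(2f).
\]
For $g\le0$ this follows from $g\mathrm e^g\ge-1$, and for $g>0$ by distinguishing whether or not $\mathrm e^g\ge2f$. Since also $(X,X-SX^n)\ge-\frac14\|X^n\|^2$ for any $X$, we obtain
\[
\ell_g(g)\ge\int_\Omega f^n|g|-|\Omega|-2\int_\Omega f^n\log^+(2f^n)-\frac\tau4\|X^n\|^2 .
\]
The first term is a norm on $V$, because $f^n>0$ a.e. Thus $\ell_g(g)>0$ on a large sphere in $V$, and Brouwer's theorem provides $g$ with $\ell_g=0$.

Positivity holds by construction, and conservation follows from $\nabla_{n+1}\varphi=0$ for $\varphi\in\mathcal C$. Next, we take $\varphi=g^{n+1}$ in \eqref{scheme}, which produces two terms:
\begin{itemize}
\item Time difference:
\[
(f^{n+1}-f^n,\log f^{n+1})=H(f^{n+1})-H(f^n)+K(f^n|f^{n+1}).
\]
\item Collision term, by \eqref{polar} and $\|SX^n\|=\|X^n\|$:
\[
\tau(X^{n+1},X^{n+1}-SX^n)=\frac\tau2\Big(\|X^{n+1}\|^2-\|X^n\|^2+\|W^{n+1}\|^2\Big).
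\]
\end{itemize}
Their sum is zero, which is \eqref{entropy}. As $\mathcal H^0=H(f^0)$, it follows that $f^n\in\mathcal F$. Summing \eqref{entropy} and using \eqref{hell} and \eqref{LlogL} gives \eqref{sums}.}

Identity \eqref{entropy} has no Gronwall factor and needs no bound on $A*f^n$. We will now show that its dissipation controls the gradient of $s^n$, even though $W^n$ mixes three time levels.

\begin{lemma}[Non-degeneracy]\label{lem:nondeg}
For all $f\in\mathcal F$, $\zeta\in\cN$ and $v,q\in\R^3$,
\begin{equation}\label{nondeg}
\int\chi f|\zeta|^2\ge c\,|\zeta|_{\cN}^2,\qquad \int\chi_*f_*|z\times q|^2\dd v_*\ge c\big(|q|+|v\times q|\big)^2 .
\end{equation}
\end{lemma}

\proof{By the energy bound, $f$ has mass at least $1/2$ in $B_3$. By \eqref{LlogL}, there is $\eta\in(0,1)$, depending only on $H_0$, such that the intersection of $B_3$ with any cylinder of radius $\eta$ carries mass at most $1/4$.

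Let $|a|+|b|=1$. If $|b|\le1/8$, then $|a+bv|\ge1/2$ on $B_3$. Otherwise, $|a+bv|\ge\eta/8$ outside a ball of radius $\eta$. This proves the first inequality.

Now let $|q|=1$. Then $|z\times q|$ is the distance from $v_*$ to the line through $v$ with direction $q$, so the second integral is at least $\eta^2/4$. If $|v\times q|\ge6$, then $|z\times q|\ge|v\times q|/2$ for $v_*\in B_3$, and the integral is also at least $|v\times q|^2/8$.}

\begin{lemma}[Gradient estimate]\label{lem:grad}
For all $n\ge1$, we have $|\xi^n|_{\cN}\le C$ and
\begin{equation}\label{fisher}
I^n:=1+\int_\Omega\frac{|\nabla s^n|^2+|v\times\nabla s^n|^2}{\langle v\rangle^3}\dd v\le C\big(1+\|W^n\|^2\big).
\end{equation}
\end{lemma}

\proof{Since $f^n\nabla g^n=\nabla f^n$ and $\chi$ has compact support in $\Omega$, condition \eqref{stepB} gives
\begin{equation}\label{xi}
(\chi f^n\xi^n,\zeta)=-\big(f^n,\nabla\cdot(\chi\zeta)\big)\qquad\text{for all }\zeta\in\cN .
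\end{equation}
Taking $\zeta=\xi^n$ and using \eqref{nondeg} bounds $\xi^n$. The same integration by parts then shows that, for any smooth vector field $\phi$,
\begin{equation}\label{weakG}
\big|(\chi f^nG^n,\phi)\big|\le C\sup_{B_4}\big(|\phi|+|\nabla\cdot\phi|\big).
\end{equation}
This also holds for $n=0$, as $G^0=0$.

Fix $v\in\Omega$, and set $q=P^n(v)$ and
\[
N^2=\int\chi_*f^{n-1}_*|z\times q|^2\dd v_* ,
\]
so that $|q|+|v\times q|\le CN$ by \eqref{nondeg}. We take the scalar product of the second identity in \eqref{PW} with $\chi_*s^{n-1}_*|z|^{5/2}q$ and integrate in $v_*$. Since $|z|^2q\cdot\Pi(z)q=|z\times q|^2$, this gives
\[
N^2=\int\chi_*s^{n-1}_*|z|^{5/2}\,q\cdot W^n\dd v_*+s^{n-2}(v)\big(\chi f^{n-1}G^{n-1},\phi\big),\qquad \phi(v_*)=|z|^2\Pi(z)q .
\]
On the support of $\chi_*$ we have $|z|\le C\langle v\rangle$. As $W^n$ is orthogonal to $z$, there holds $|z||q\cdot W^n|\le|z\times q||W^n|$. By the Cauchy--Schwarz inequality, the first term is then at most $C\langle v\rangle^{3/2}N\|W^n(v,\cdot)\|$.

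For the second term, $\phi$ is a polynomial in $v_*$ with $|\phi|=|z||z\times q|$ and $|\nabla\cdot\phi|=2|z\cdot q|$. Both are bounded by $C\langle v\rangle N$ on $B_4$, so \eqref{weakG} bounds this term by $C\langle v\rangle Ns^{n-2}(v)$. Altogether,
\[
|P^n(v)|+|v\times P^n(v)|\le C\langle v\rangle^{3/2}\Big(\|W^n(v,\cdot)\|+s^{n-2}(v)\Big).
\]
Finally, $2\nabla s^n=P^n+s^n\xi^n$ and $|\xi^n(v)|+|v\times\xi^n(v)|\le C\langle v\rangle$. Squaring, dividing by $\langle v\rangle^3$ and integrating proves \eqref{fisher}.}

We call $M$ a Maxwellian on $\Omega$ if $\log M\in\mathcal C$.

\begin{theorem}[Relaxation to equilibrium]\label{thm:relax}
There is exactly one Maxwellian $M$ on $\Omega$ with the mass, momentum and energy of $f^0$. For any fixed $\tau$, $V$ and $L$, we have $f^n\to M$ in $L^1(\Omega)$ as $n\to\infty$. If $f^0=M$, then $f^n=M$ for all $n$.
\end{theorem}

\proof{By \eqref{sums}, $\|W^n\|\to0$ and $\|s^n-s^{n-1}\|\to0$, and by \eqref{fisher} the sequence $(s^n)_{n\ge1}$ is bounded in $H^1(\Omega)$. Any subsequence thus has a further one along which $s^n$, $s^{n-1}$ and $s^{n-2}$ converge to the same $s$, strongly in $L^2(\Omega)$ and weakly in $H^1(\Omega)$. The limit $f=s^2$ has the moments of $f^0$ and inherits \eqref{nondeg}. By \eqref{xi}, $\xi^n$ and $\xi^{n-1}$ have a common limit $\xi$. Hence $P^n$ and $P^{n-1}$ converge weakly to $P=2\nabla s-s\xi$, and \eqref{PW} yields
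\[
|z|^2\Pi(z)(s_*P-sP_*)=0\qquad\text{a.e. in }\Omega\times\Omega .
\]

Multiply this by $\chi_*s_*$ and integrate in $v_*$. The matrix $\int\chi_*f_*|z|^2\Pi(z)\dd v_*$ is polynomial in $v$ and invertible by \eqref{nondeg}, so $P=sG$ with $G$ smooth on $\overline\Omega$. Then $|\nabla s|$ is bounded by a multiple of $s$, so $\log(s+\varepsilon)$ is Lipschitz uniformly in $\varepsilon>0$. As $s\not\equiv0$, it follows that $s>0$ and $\nabla\log f=G+\xi$.

Consequently $G(v)-G(v_*)=b(v,v_*)\,z$ with a scalar $b$. Summing around any non-degenerate triangle shows that $b$ takes the same value on its three sides. Hence $b$ is constant, $G\in\cN$, and $f$ is a Maxwellian.

Two Maxwellians with the same moments satisfy $(M-\tilde M,\log M-\log\tilde M)=0$ and therefore coincide. This identifies the limit of the whole sequence. If $f^0=M$, then $0\le K(f^n|M)=H(f^n)-H(M)\le0$, so $f^n=M$.}

\begin{remark}
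Scaling the collision operator by an inverse Knudsen number $1/\varepsilon$ amounts to replacing $\tau$ by $\tau/\varepsilon$. Theorems \ref{thm:stab} and \ref{thm:relax} therefore apply however stiff the collisions are.
\end{remark}

\section{Convergence analysis}\label{sec:conv}
In the continuous problem, the difference $\nabla\varphi-(\nabla\varphi)_*$ in \eqref{Hweak} cancels the Coulomb singularity. No such cancellation occurs in \eqref{scheme}. In addition, $\nabla_n\varphi$ may grow linearly in $v$, even if $\varphi$ has compact support. The next lemma deals with both problems, using the stronger weight that \eqref{fisher} provides for tangential derivatives. For $\rho\ge3$ and $\delta>0$, let
\[
D_{\rho,\delta}=\{(v,v_*):\ |v|\le\rho,\ |v_*|\le\rho,\ |z|\ge\delta\}.
\]

\begin{lemma}[Estimate on the test functions]\label{lem:test}
For $n\ge1$ and $\varphi\in V$, the function $Y=Y^n(\nabla_n\varphi)$ satisfies
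\begin{align}
\|Y\|^2&\le C\,(I^n)^{1/2}\|\nabla\varphi\|_{L^\infty(\Omega)}^2,\label{Ytot}\\
\iint_{\R^6\setminus D_{\rho,\delta}}|Y|^2&\le\big(C\rho^{-1/2}+C_\rho\delta\big)\,I^n\,\|\nabla\varphi\|_{L^\infty(\Omega)}^2 .\label{Ytail}
\end{align}
\end{lemma}

\proof{We may assume $\|\nabla\varphi\|_{L^\infty(\Omega)}=1$. Then $|\pi_{f^n}\nabla\varphi|_{\cN}\le C$ by \eqref{nondeg}. Owing to \eqref{null}, this affine field can be evaluated at either $v$ or $v_*$, so
\[
|Y|^2\le C\,f^nf^{n-1}_*\,\frac{\min\{\langle v\rangle,\langle v_*\rangle\}^2}{|z|}.
\]
We integrate over three regions.
\begin{itemize}
\item $\max\{|v|,|v_*|\}>\rho$ and $|z|\ge1$. The integrand is at most $C\langle v\rangle f^n\langle v_*\rangle f^{n-1}_*$. By the energy bound, the integral is at most $C/\rho$.

\item $\max\{|v|,|v_*|\}>\rho$ and $|z|<1$. Here $k:=|v_*|>\rho-1\ge2$, and $v$ lies in the shell $\mathcal A=\{v\in\Omega:\ k-1<|v|<k+1\}$. For fixed $v_*$, consider the field $\Theta(v)=\Pi(v)z/|z|$. It satisfies $|\Theta|\le1$, is tangent to $\partial\mathcal A$, and
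\[
\nabla\cdot\Theta=\frac{\mathrm{tr}\,[\Pi(v)\Pi(z)]}{|z|}-\frac{2\,v\cdot z}{|v|^2|z|}\ge\frac1{|z|}-\frac2{|v|}.
\]
Multiplying by $f^n$ and integrating by parts, we get
\[
\int_{\mathcal A}\frac{f^n}{|z|}\dd v\le2\int_{\mathcal A}s^n\frac{|v\times\nabla s^n|}{|v|}\dd v+2\int_{\mathcal A}\frac{f^n}{|v|}\dd v\le Ck^{-1/2}(I^n)^{1/2},
\]
because $\int_{\mathcal A}f^n\le Ck^{-2}$ and $\int_{\mathcal A}|v|^{-2}|v\times\nabla s^n|^2\le CkI^n$. Integrating against $\langle v_*\rangle^2f^{n-1}_*$ bounds this contribution by $C\rho^{-1/2}(I^n)^{1/2}$.

\item $|v|,|v_*|\le\rho$. Hardy's inequality, applied to an $H^1$ extension of $s^n$ from $B_\rho\cap\Omega$, gives
\[
\int_{B_\rho\cap\Omega}\frac{f^n}{|z|^2}\dd v\le C_\rho I^n\qquad\text{for every }v_* .
\]
By the Cauchy--Schwarz inequality, this region contributes at most $C_\rho(I^n)^{1/2}$. Its part with $|z|<\delta$ contributes at most $C_\rho\delta I^n$.
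\end{itemize}
Since $I^n\ge1$, these bounds give \eqref{Ytail} and, with $\rho=3$, also \eqref{Ytot}.}

Consider now a sequence of discretisations with $\tau_j\to0$ and $L_j\to\infty$, whose initial values satisfy \eqref{init}. On the spaces $V_j$ we only assume that
\begin{equation}\label{approx}
\text{for each }\varphi\in C_c^\infty(\R^3)\text{ there are }\varphi_j\in V_j\text{ with }\|\varphi-\varphi_j\|_{W^{1,\infty}(B_{L_j})}\to0 .
\end{equation}
For quadratic elements, this holds whenever $h_j\to0$. For each $j$, take any sequence of solutions of Step 2. Let $f_j(t)=f^n$ for $t\in(t_{n-1},t_n]$ and $n\ge-1$, and define $s_j$, $\xi_j$, $P_j$, $W_j$ and $I_j$ in the same way.

\begin{theorem}[Unconditional convergence]\label{thm:conv}
Let $f_0$ satisfy \eqref{data}, and assume \eqref{init} and \eqref{approx}. Then there are a subsequence and an H-solution $f$ of \eqref{landau} such that, for all $t\ge0$ and $T,\rho>0$,
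\begin{align*}
f_j(t)&\rightharpoonup f(t)&&\text{weakly in }L^1(\R^3),\\
f_j&\to f&&\text{strongly in }L^1((0,T)\times\R^3),\\
\nabla\sqrt{f_j}&\rightharpoonup\nabla\sqrt f&&\text{weakly in }L^2((0,T)\times B_\rho).
\end{align*}
If the H-solution with datum $f_0$ is unique, the whole sequence converges.
\end{theorem}

\proof{By \eqref{sums} and \eqref{fisher},
\begin{equation}\label{bounds}
\int_0^\infty\|W_j\|^2\dd t\le C,\qquad \int_0^TI_j\dd t\le C(1+T).
\end{equation}
Given $\varphi\in C_c^\infty(\R^3)$, take $\varphi_j$ from \eqref{approx}, and set $Y_j(t)=Y^n(\nabla_n\varphi_j)$ for $t\in(t_{n-1},t_n]$. Summing \eqref{scheme} gives
\begin{equation}\label{summed}
(f^n-f^l,\varphi_j)+\int_{t_l}^{t_n}(Y_j,W_j)\dd t=0,\qquad 0\le l\le n .
\end{equation}

\textsl{Weak compactness.} By \eqref{Ytot} and \eqref{fisher}, $|(Y_j,W_j)|\le C_\varphi(1+\|W_j\|)^{3/2}$, which is bounded in $L^{4/3}(0,T)$ for every $T$. Hence, for $t,t'\in[0,T]$,
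\[
|(f_j(t)-f_j(t'),\varphi)|\le C_{\varphi,T}\big(|t-t'|+\tau_j\big)^{1/4}+2\|\varphi-\varphi_j\|_{L^\infty(B_{L_j})} .
\]
We apply the Arzel\`a--Ascoli argument to a countable family of test functions that is dense in $C_0(\R^3)$, and use the weak compactness of $\mathcal F$. Along a subsequence, $f_j(t)\rightharpoonup f(t)$ in $L^1(\R^3)$ for every $t\ge0$. The limit is weakly continuous and has energy at most $4$, and $f(0)=f_0$.

\textsl{Strong compactness.} Let $\eta_\varepsilon$ be a mollifier supported in $B_\varepsilon$, with $\varepsilon<1$. If $L_j>\rho+1$, then for $t>0$
\[
\|f_j-\eta_\varepsilon*f_j\|_{L^1(B_\rho)}\le\varepsilon\|\nabla f_j\|_{L^1(B_{\rho+1})}\le C_\rho\,\varepsilon\,I_j^{1/2}.
\]
For fixed $\varepsilon$, the functions $\eta_\varepsilon*f_j$ converge to $\eta_\varepsilon*f$ pointwise and boundedly. Letting $j\to\infty$ and then $\varepsilon\to0$, and using \eqref{bounds}, we find $f_j\to f$ in $L^1((0,T)\times B_\rho)$. The mass outside $B_\rho$ is at most $4/\rho^2$, so the convergence holds in $L^1((0,T)\times\R^3)$.

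It follows that $s_j\to s=\sqrt f$ in $L^2((0,T)\times\R^3)$. By \eqref{sums}, the shifted functions $s_j(\cdot-\tau_j)$ and $s_j(\cdot-2\tau_j)$ have the same strong limit. By \eqref{bounds}, $\nabla s_j\rightharpoonup\nabla s$ in $L^2((0,T)\times B_\rho)$.

\textsl{Limit of $W_j$.} The coefficients of the linear system \eqref{xi} are weakly continuous in the density, and its matrix is uniformly positive definite. Thus $\xi_j(t)$ converges boundedly to some $\xi(t)\in\cN$ for every $t>0$. Therefore $P_j$, and with it $P_j(\cdot-\tau_j)$, converges weakly in $L^2((0,T)\times B_\rho)$ to $P=2\nabla s-s\xi$.

On $D_{\rho,\delta}$ the kernel $R$ is bounded, and each product in \eqref{PW} has one strongly and one weakly convergent factor. Hence $W_j$ converges in distributions on $\{z\neq0\}$ to
\[
R(z)(s_*P-sP_*)=W[f]-ss_*R(z)(\xi-\xi_*)=W[f],
\]
where we used \eqref{Wf} and \eqref{null}. By \eqref{bounds}, $W_j\rightharpoonup W[f]$ in $L^2((0,\infty)\times\R^6)$.

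\textsl{Limit of $Y_j$.} As for $\xi_j$, the fields $\pi_{f_j(t)}\nabla\varphi_j$ converge boundedly in $\cN$ to $\pi_{f(t)}\nabla\varphi$. Moreover, $s_j(t,v)s_j(t-\tau_j,v_*)\to ss_*$ in $L^2((0,T)\times\R^6)$. Thus
\[
Y_j\to Y:=ss_*R(z)\nabla_{\!f}\,\varphi(v)\qquad\text{in }L^2\big((0,T)\times D_{\rho,\delta}\big)
\]
for all $\rho$ and $\delta$. By \eqref{Ytail} and \eqref{bounds}, the squared $L^2$ norm of $Y_j$ on the complement is at most $C_{\varphi,T}(\rho^{-1/2}+C_\rho\delta)$. Fatou's lemma gives the same bound for $Y$. Choosing first $\rho$ large and then $\delta$ small, we conclude that $Y_j\to Y$ strongly in $L^2((0,T)\times\R^6)$.

\textsl{The limit equation.} We can now pass to the limit in \eqref{summed}, with $l=0$ and $t\in(t_{n-1},t_n]$:
\[
(f(t)-f_0,\varphi)+\int_0^t\big(Y,W[f]\big)\dd t'=0 .
\]
The limit $W[f]$ is antisymmetric, so \eqref{antisym} applies. By \eqref{null}, the projection $\pi_f\nabla\varphi$ drops out, which leaves exactly \eqref{Hweak}. Summing \eqref{entropy} gives
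\[
H(f_j(t))+\frac12\int_0^t\|W_j\|^2\dd t'\le H(f_j(0)).
\]
Then \eqref{Hineq} follows from \eqref{init} and the weak lower semicontinuity of the $L^2$ norm and of $H$ on sets of bounded energy.

\textsl{Conservation.} Mass and momentum pass to the limit because the energy is uniformly bounded. For the energy itself, fix $\psi\in C_c^\infty(\R^3)$ with $\psi=|v|^2$ on $B_1$, and use $\varphi_r(v)=r^2\psi(v/r)$ in \eqref{Hweak}. The Hessians of $\varphi_r$ are bounded uniformly in $r$, so
\[
\big|R(z)[\nabla\varphi_r-(\nabla\varphi_r)_*]\big|^2\le C_\psi|z| .
\]
The left-hand side vanishes once $r\ge\max\{|v|,|v_*|\}$, and $ff_*|z|$ is integrable on $(0,t)\times\R^6$. By the Cauchy--Schwarz inequality and dominated convergence, the collision term tends to zero as $r\to\infty$. Since $|\varphi_r|\le C_\psi|v|^2$, we obtain $\int|v|^2f(t)=\int|v|^2f_0$.

Hence $f$ is an H-solution. The argument applies to every subsequence, which proves the last assertion.}

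\begin{remark}
The theorem does not rely on any existence or regularity result for \eqref{landau}. When a weak--strong uniqueness principle for H-solutions applies to the datum, such as that of Tabary \cite{Tabary2}, the whole sequence converges to the smooth solution.
\end{remark}

\section{Concluding remarks}\label{sec:end}
We have shown that the non-local part of the Landau--Coulomb operator can be treated explicitly without any time-step restriction. The geometric-mean weight turns the explicit friction into an isometric image of a quantity stored in the previous step, so it telescopes in the entropy balance. A projection onto the gradients of the collision invariants restores the conservation laws without altering that balance. The resulting dissipation is enough to prove relaxation to equilibrium and convergence to an H-solution, for general data and with independent discretisation parameters.

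Several points remain open. The monotone quantity is the modified entropy $\mathcal H^n$; the Boltzmann entropy is only shown never to exceed its initial value. Step 2 is local but nonlinear, and we have not proved that its solution is unique, although all results hold for every solution. We give no convergence rate, do not analyse quadrature errors, and report no numerical experiments. Extensions to second order in time and to spatially inhomogeneous plasmas are natural next problems.

\end{document}
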